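\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Seq}{\mathbb{N}^{<\mathbb{N}}}
\newcommand{\SB}{\mathrm{SB}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\WF}{\mathrm{WF}}
\newcommand{\IF}{\mathrm{IF}}
\newcommand{\CC}{\mathrm{CC}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cemb}{\hookrightarrow^{c}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
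\newtheorem{question}[theorem]{Question}

\title{Complemented copies of Banach spaces and complete analytic sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the complexity of two questions about a fixed separable Banach space $E$: 1.\ Is $E$ isomorphic to a complemented subspace of a given separable space? 2.\ Is $E$ isometric to a $1$-complemented subspace of it? The first is complete analytic for every infinite-dimensional $E$, which solves a problem of Beanland and Braga. The second is complete analytic whenever $\dim E\ge 2$. We also show that no proper analytic class of separable Banach spaces is defined by forbidding fewer than continuum many infinite-dimensional complemented subspaces.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper is about the difficulty of recognizing a complemented copy of a fixed separable Banach space $E$. An instance of the problem is a separable Banach space $Y$, and it is positive if $E$ is isomorphic to a complemented subspace of $Y$. In the standard Borel space $\SB$ of separable Banach spaces, the positive instances form an analytic set $\CC_E$. We find its exact complexity for every $E$.

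The study of such sets goes back to Bossard \cite[Corollary 3.3]{Bos}. He proved that containing an isomorphic copy of $E$, complemented or not, is a complete analytic property for every infinite-dimensional $E$. As observed in \cite{BB}, his method also shows that $\CC_E$ is complete analytic when $E$ is infinite-dimensional and has the bounded approximation property (BAP). Beanland and Braga \cite{BB} recently found a reduction that needs no basis. It applies when $E$ fails some isomorphic property that holds for the reals, is preserved by $\ell_1$-sums and passes to complemented subspaces. Examples are the approximation property, the Schur property and the Radon--Nikod\'ym property. Using a construction from \cite{FJP}, they showed that some spaces are covered by neither method \cite[Remark 1.4]{BB}. They asked whether $\CC_E$ is complete analytic for every infinite-dimensional $E$ \cite[Problem 1.3]{BB}.

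Our main contribution is a positive answer. The proof treats many spaces at once: for any nonempty family of fewer than continuum many infinite-dimensional spaces, containing one of them complementably is $\boldsymbol{\Sigma}^1_1$-hard. The bound on the size of the family is optimal. We also settle the two isometric versions of the problem, in which the copy of $E$ is isometric and the projection is either arbitrary or of norm one.

The argument chooses between two constructions on trees, according to which one cannot produce a copy of $E$ from a well-founded tree. Case distinctions of this kind are used by Bossard \cite{Bos} for subspaces and by Cipriani and Pauly \cite{CP} for induced subgraphs of countable graphs. What is new here is the way the second construction is chosen. The spaces that escape the reduction of Beanland and Braga are complemented in transfinitely iterated $\ell_1$-sums of finite-dimensional spaces. We take such a sum of \emph{least possible rank} and place its summands, which may be infinite-dimensional, along the levels of a tree. An unwanted copy of $E$ over a well-founded tree would then lower the rank.

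In \S\ref{sec:background} we fix notation and introduce the hierarchy of iterated sums. The two constructions are in \S\ref{sec:trees}. The main theorem and its consequences are proved in \S\ref{sec:main}, and projections of norm one are treated in \S\ref{sec:contractive}. Table \ref{tab:summary} collects the results. There $\CC_E^{\equiv}$ and $\CC_E^{1}$ are the two isometric versions of $\CC_E$, and $\cE$ is a nonempty family of infinite-dimensional spaces.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|l|l|l|}\hline
$\dim E<\infty$ & $\CC_E$ & Borel & immediate\\ \hline
$\dim E=\infty$ & $\CC_E$ and $\CC_E^{\equiv}$ & complete analytic & Corollary \ref{cor:single}\\ \hline
$\cE$ countable & $\bigcup_{E\in\cE}\CC_E$ & complete analytic & Corollary \ref{cor:family}\\ \hline
$|\cE|<2^{\aleph_0}$ & $\bigcup_{E\in\cE}\CC_E$ & $\boldsymbol{\Sigma}^1_1$-hard & Corollary \ref{cor:family}\\ \hline
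$\dim E\ge2$ & $\CC_E^{1}$ & complete analytic & Theorem \ref{thm:contractive}\\ \hline
\end{tabular}
\caption{The complexity of containing a complemented copy.}
\label{tab:summary}
\end{table}

\section{Background}\label{sec:background}

All Banach spaces are real and separable, and all operators are linear and bounded. We refer to \cite{Kec} for descriptive set theory and to \cite{Dod} for its use in Banach space theory.

\subsection{Sequences and trees}

Let $\N=\{0,1,\dots\}$, and let $\Seq$ be the set of finite sequences from $\N$. We write $|\sigma|$ for the length of $\sigma$, and $\sigma i$ for the result of appending $i$ to $\sigma$. The relation $\sigma\sqsubseteq\tau$ means that $\tau$ extends $\sigma$. In that case
\[
[\sigma,\tau]=\{\rho:\sigma\sqsubseteq\rho\sqsubseteq\tau\}
\]
is called a \emph{segment}. The \emph{cone} of $\sigma$ is $\{\tau:\sigma\sqsubseteq\tau\}$.

A \emph{tree} is a nonempty subset of $\Seq$ closed under initial segments. A \emph{branch} of a tree $T$ is a sequence $b\in\N^\N$ all of whose restrictions $b|n$ lie in $T$. We identify $b$ with the set of these restrictions. The trees form a compact space $\Tr\subseteq 2^{\Seq}$. Let $\IF$ be the set of trees that have a branch, and let $\WF=\Tr\setminus\IF$ be the set of well-founded trees.

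A subset of a standard Borel space is \emph{$\boldsymbol{\Sigma}^1_1$-hard} if every analytic subset of a Polish space is its preimage under some Borel map. It is \emph{complete analytic} if it is also analytic. The set $\IF$ is complete analytic \cite[Theorem 27.1]{Kec}. In particular, $\WF$ is not analytic.

\subsection{Coding Banach spaces}

The set $\SB$ consists of the closed subspaces of $C[0,1]$. Its Borel structure is generated by the sets $\{Y:Y\cap U\ne\emptyset\}$ with $U$ open. Every separable Banach space is isometric to a member of $\SB$. The relation $y\in Y$ is Borel, and there are Borel maps $d_n\colon\SB\to C[0,1]$ such that $(d_n(Y))_n$ is a dense sequence in $Y$ for every $Y$; see \cite[\S2.1]{Dod}.

We write $E\cemb Y$ if $E$ is isomorphic to a complemented subspace of $Y$. Equivalently, there are operators $J\colon E\to Y$ and $R\colon Y\to E$ with $RJ=\id_E$. This relation is transitive.

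\begin{definition}
For a Banach space $E$, let
\begin{align*}
\CC_E&=\{Y\in\SB: E\cemb Y\},\\
\CC_E^{\equiv}&=\{Y\in\SB: E\text{ is isometric to a complemented subspace of }Y\},\\
\CC_E^{1}&=\{Y\in\SB: E\text{ is isometric to a $1$-complemented subspace of }Y\}.
\end{align*}
\end{definition}

Thus $\CC_E^1\subseteq\CC_E^{\equiv}\subseteq\CC_E$. If $E$ is finite-dimensional, then $\CC_E$ is the Borel set $\{Y:\dim Y\ge\dim E\}$. The next two facts are routine; compare \cite[Proposition 2.1 and \S3]{BB}.

\begin{proposition}\label{prop:analytic}
Each of the relations $Y\in\CC_E$, $Y\in\CC_E^{\equiv}$ and $Y\in\CC_E^1$ defines an analytic set of pairs $(E,Y)\in\SB^2$.
\end{proposition}

\begin{proof}
We have $E\cemb Y$ if and only if there are $\lambda\in\N$ and sequences $(y_n)$ in $Y$ and $(x_n)$ in $E$ such that, for all finitely supported rational sequences $(a_n)$ and $(b_n)$,
\begin{align*}
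\Big\|\sum a_ny_n\Big\|&\le\lambda\Big\|\sum a_nd_n(E)\Big\|,\\
\Big\|\sum a_nd_n(E)+\sum b_nx_n\Big\|&\le\lambda\Big\|\sum a_ny_n+\sum b_nd_n(Y)\Big\|.
\end{align*}
Indeed, the first inequality says that $d_n(E)\mapsto y_n$ defines an operator $J$. The second says that $y_n\mapsto d_n(E)$ and $d_n(Y)\mapsto x_n$ define an operator $R$, and then $RJ=\id_E$. These conditions are Borel. For $\CC_E^{\equiv}$, replace the first one by equality of the two norms. For $\CC_E^1$, require $\lambda=1$.
\end{proof}

\begin{lemma}\label{lem:borel}
Let $Y\in\SB$, and let $D_\sigma\subseteq Y$ for $\sigma\in\Seq$. The map sending $T\in\Tr$ to the closed linear span $Y_T$ of $\bigcup_{\sigma\in T}D_\sigma$ is Borel.
\end{lemma}

\begin{proof}
An open set $U$ meets $Y_T$ if and only if it meets the span of $\bigcup_{\sigma\in S}D_\sigma$ for some finite $S\subseteq T$. This is an open condition on $T$.
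\end{proof}

We apply the lemma to an arbitrary separable space $Y$ by fixing an isometric embedding of $Y$ into $C[0,1]$.

\subsection{Iterated sums}\label{sec:sums}

Call a class $\cV$ of Banach spaces \emph{admissible} if it contains all finite-dimensional spaces and is closed under isomorphism and finite direct sums. For $1\le p<\infty$, let $\cV^{(p)}$ be the smallest class that contains $\cV$ and is closed under isomorphism and countable $\ell_p$-sums. It is again admissible, since summands may be zero.

\begin{definition}
Let $\cW_0$ be the class of finite-dimensional spaces. For $0<\alpha<\omega_1$, put $\cW_{<\alpha}=\bigcup_{\beta<\alpha}\cW_\beta$, and let $\cW_\alpha$ be the class of spaces isomorphic to
\[
\Big(\bigoplus_{n\in\N}W_n\Big)_{\ell_1}\qquad\text{for some }W_0,W_1,\ldots\in\cW_{<\alpha}.
\]
Finally, let $\cW=\bigcup_{\alpha<\omega_1}\cW_\alpha$.
\end{definition}

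Adding zero summands shows that $\cW_\alpha$ increases with $\alpha$. Interleaving two sequences of summands shows that each $\cW_\alpha$ is admissible. Hence $\cW_{<\alpha}$ is admissible for every $\alpha>0$. Since countably many countable ordinals have a countable upper bound, $\cW=\cW_0^{(1)}$.

\section{Two constructions on trees}\label{sec:trees}

Each construction in this section turns a branch into a complemented copy of $E$. They differ in the spaces that they assign to well-founded trees.

\subsection{Spaces of flows}

Apart from strict convexity, the next proposition is the content of Theorem 1.1 of Beanland and Braga \cite{BB} and its proof. We use a different model, in which strict convexity is easy to arrange; this will be needed in \S\ref{sec:contractive}. The induction follows theirs, and the decaying weights are similar to those of Smith \cite[\S3]{Smi}.

\begin{proposition}\label{prop:flows}
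For every Banach space $E$ there is a Borel map $A\colon\Tr\to\SB$ such that:
\begin{enumerate}
\item[(i)] if $T\in\IF$, then $A(T)\in\CC_E^1$;
\item[(ii)] if $T\in\WF$, then $A(T)$ is strictly convex and belongs to $\cW$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Construction.} Choose finite-dimensional subspaces $E_0\subseteq E_1\subseteq\cdots$ with dense union in $E$. Let $L$ be the separable Banach space of functions $f\colon\Seq\to E$ with
\[
\|f\|=\sum_{\sigma\in\Seq}2^{-|\sigma|-1}\|f(\sigma)\|<\infty.
\]
For $x\in E$ and $S\subseteq\Seq$, write $x\one_S$ for the function equal to $x$ on $S$ and to $0$ elsewhere. For each $\sigma$, the \emph{divergence}
\[
\partial_\sigma f=f(\sigma)-\sum_{i\in\N}f(\sigma i)
\]
is an operator from $L$ to $E$. Fix an injective operator $V\colon E\to\ell_2$ and numbers $c_\sigma>0$ with $\sum_\sigma c_\sigma\|V\partial_\sigma\|^2<\infty$. Then
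\[
\tn{f}^2=\|f\|^2+\sum_\sigma c_\sigma\|V\partial_\sigma f\|_2^2
\]
defines an equivalent norm on $L$. For $\tau\in T$, let
\[
A_T^\tau=\overline{\operatorname{span}}\,\{x\one_{[\tau,\sigma]}:\ \tau\sqsubseteq\sigma\in T,\ x\in E_{|\sigma|}\}.
\]
Let $A(T)$ be $A_T^\emptyset$ with the norm $\tn{\cdot}$. The map $A$ is Borel by Lemma \ref{lem:borel}. Every element of $A_T^\tau$ vanishes outside $T$ and outside the cone of $\tau$.

\emph{Verification of (i).} Let $b$ be a branch of $T$. Define $J\colon E\to L$ and $R\colon L\to E$ by
\[
Jx=x\one_b,\qquad Rf=\sum_{n\in\N}2^{-n-1}f(b|n).
\]
All divergences of $Jx$ vanish, so $\tn{Jx}=\|Jx\|=\|x\|$. Also $\|Rf\|\le\|f\|\le\tn{f}$ and $RJ=\id_E$. If $x\in E_m$, then $x\one_{[\emptyset,b|n]}\in A(T)$ for all $n\ge m$, and these functions converge to $Jx$. By density, $J(E)\subseteq A(T)$. This proves (i).

\emph{Verification of (ii).} Let $T\in\WF$ and $\tau\in T$. Using the norm $\|\cdot\|$, define
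\[
\Theta\colon E_{|\tau|}\oplus_1\Big(\bigoplus_{i:\,\tau i\in T}A_T^{\tau i}\Big)_{\ell_1}\to L,\qquad
\Theta\big(x,(g_i)\big)=\Big(x+\sum_i g_i(\tau i)\Big)\one_{\{\tau\}}+\sum_i g_i.
\]
This map is bounded because $\|g_i(\tau i)\|\le2^{|\tau|+2}\|g_i\|$. It is also bounded below. Indeed, if $f=\Theta(x,(g_i))$, then $x=\partial_\tau f$, and the $g_i$ are the restrictions of $f$ to pairwise disjoint cones, so that $\sum_i\|g_i\|\le\|f\|$.

Now $\Theta$ sends $x\in E_{|\tau|}$ to $x\one_{[\tau,\tau]}$, and it sends the generator $x\one_{[\tau i,\sigma]}$ of $A_T^{\tau i}$ to $x\one_{[\tau,\sigma]}$. Its range is therefore exactly $A_T^\tau$. Consequently $A_T^\tau\in\cW$ as soon as $A_T^{\tau i}\in\cW$ for all $i$ with $\tau i\in T$. Induction on the well-founded tree $T$ gives $A(T)\in\cW$.

Next, the divergences separate the points of $A(T)$. Suppose that $f\in A(T)$ is nonzero and $\partial_\sigma f=0$ for all $\sigma$. Whenever $f(\sigma)\ne0$, there is an $i$ with $f(\sigma i)\ne0$. Since $f$ vanishes outside $T$, this produces a branch of $T$, which is impossible.

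Finally, let $f\ne g$ be in $A(T)$. Convexity of $\|\cdot\|^2$ and the parallelogram law in $\ell_2$ give
\[
\tn{\tfrac12(f+g)}^2\le\tfrac12\tn{f}^2+\tfrac12\tn{g}^2-\tfrac14\sum_\sigma c_\sigma\|V\partial_\sigma(f-g)\|_2^2 .
\]
The last sum is positive, so $A(T)$ is strictly convex.
\end{proof}

\subsection{Baire sums with infinite-dimensional blocks}

The second construction is a version of the tree spaces of Bossard \cite{Bos} and the $\ell_p$-Baire sums of Argyros and Dodos \cite{AD}. We put a whole Banach space at each node, and we adjust the norm so that the copy of $E$ is isometric.

\begin{proposition}\label{prop:baire}
Let $\cV$ be admissible, let $W_n\in\cV$ for $n\in\N$, and suppose that $E\cemb W=(\bigoplus_nW_n)_{\ell_1}$. For every $p\in(1,\infty)$ there is a Borel map $B_p\colon\Tr\to\SB$ such that:
\begin{enumerate}
\item[(i)] if $T\in\IF$, then $B_p(T)\in\CC_E^{\equiv}$;
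\item[(ii)] if $T\in\WF$, then $B_p(T)\in\cV^{(p)}$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Construction.} Choose $J\colon E\to W$ and $R\colon W\to E$ with $RJ=\id_E$ and, after rescaling, $\|J\|\le1$. Let $\iota\colon E\to C[0,1]$ be a linear isometric embedding, and put $X=W\oplus_\infty C[0,1]$. The map $x\mapsto(Jx,\iota x)$ is isometric and has the left inverse $(w,g)\mapsto Rw$. So $E$ is isometric to a complemented subspace of $X$.

Let $(s_n)_{n\in\N}$ be the Faber--Schauder basis of $C[0,1]$, which is monotone. The subspaces $X_n=W_n\oplus\mathbb{R}s_n$ belong to $\cV$ and form a Schauder decomposition of $X$. The projections $P_m$ onto $X_0\oplus\dots\oplus X_m$ have norm one. Put $P_{-1}=0$.

Consider finitely supported functions $z$ on $\Seq$ with $z(\sigma)\in X_{|\sigma|}$ for all $\sigma$. For a segment $I$, write $z(I)=\sum_{\sigma\in I}z(\sigma)\in X$. Call a finite family of segments \emph{separated} if nodes from distinct members of the family are always incomparable. Define
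\[
N(z)=\sup\Big\{\Big(\sum_j\|z(I_j)\|_X^p\Big)^{1/p}:(I_j)\text{ separated}\Big\},\qquad
M(z)=\sup_\tau\|z([\emptyset,\tau])\|_X,
\]
and let $\|z\|=\max\{M(z),N(z)/2\}$. Since $M\le N$, this norm is equivalent to $N$. Let $Z$ be the completion, which is separable.

For $\tau\in T$, let $Z_T^\tau$ be the closure in $Z$ of the functions supported in $\{\sigma\in T:\tau\sqsubseteq\sigma\}$. Put $B_p(T)=Z_T^\emptyset$. This is a Borel map by Lemma \ref{lem:borel}.

\emph{Verification of (i).} Let $b$ be a branch of $T$. Given a finite sum $x=\sum_nx_n$ with $x_n\in X_n$, let $z$ take the value $x_n$ at $b|n$ for each $n$ and vanish off $b$. Then
\[
M(z)=\sup_m\|P_mx\|_X=\|x\|_X.
\]
At most one segment $I$ of a separated family meets $b$, and for it $z(I)=(P_m-P_{l-1})x$ for some $l\le m$. Thus $N(z)\le2\|x\|_X$, and so $\|z\|=\|x\|_X$. Hence $x\mapsto z$ extends to an isometric embedding of $X$ into $B_p(T)$.

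The map $z\mapsto\sum_nz(b|n)$ is bounded by $M$. It therefore extends to a contractive left inverse of this embedding. Since $E$ is isometric to a complemented subspace of $X$, (i) follows.

\emph{Verification of (ii).} Here we use the norm $N$. Fix $\tau\in T$. Let $z=\sum_iz_i$ be finitely supported, with $z_i$ supported in the cone of $\tau i$. We claim that
\begin{equation}\label{eq:lp}
N(z)^p=\sum_iN(z_i)^p.
\end{equation}
A segment meets at most one of these cones. Sorting the members of a separated family by the cone that they meet gives the inequality $\le$. For the converse, take a separated family for each nonzero $z_i$, intersect its members with the cone of $\tau i$, and discard the empty sets. This does not change the sums $z_i(I)$. The union of the resulting families is separated, which gives $\ge$.

Restriction to the node $\tau$ is a projection on $Z_T^\tau$. It is bounded since $\|z(\tau)\|_X\le N(z)$, and its range is isometric to $X_{|\tau|}$. Describing its kernel by \eqref{eq:lp}, we obtain
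\[
Z_T^\tau\cong X_{|\tau|}\oplus\Big(\bigoplus_{i:\,\tau i\in T}Z_T^{\tau i}\Big)_{\ell_p}.
\]
If $T\in\WF$, induction on $T$ shows that every $Z_T^\tau$ belongs to $\cV^{(p)}$.
\end{proof}

\section{The complexity of containing a complemented copy}\label{sec:main}

We state the main theorem for an arbitrary family of spaces and derive its consequences first.

\begin{theorem}\label{thm:main}
Let $\cE\subseteq\SB$ be a nonempty set of infinite-dimensional spaces. There are $E\in\cE$ and Borel maps $\Phi_p\colon\Tr\to\SB$, for $1<p<\infty$, such that:
\begin{enumerate}
\item[(i)] $\Phi_p(T)\in\CC_E^{\equiv}$ for all $p$ and all $T\in\IF$;
\item[(ii)] for each $F\in\cE$ there is at most one $p$ such that $F\cemb\Phi_p(T)$ for some $T\in\WF$.
\end{enumerate}
\end{theorem}

The first corollary solves \cite[Problem 1.3]{BB}.

\begin{corollary}\label{cor:single}
For every infinite-dimensional separable Banach space $E$, the sets $\CC_E$ and $\CC_E^{\equiv}$ are complete analytic.
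\end{corollary}

\begin{proof}
Apply Theorem \ref{thm:main} to $\cE=\{E\}$, and choose $p$ other than the possible exceptional value in (ii). Then $\Phi_p^{-1}(\CC_E)=\Phi_p^{-1}(\CC_E^{\equiv})=\IF$. Both sets are analytic by Proposition \ref{prop:analytic}.
\end{proof}

\begin{corollary}\label{cor:family}
Let $\cE\subseteq\SB$ be a nonempty set of fewer than $2^{\aleph_0}$ infinite-dimensional spaces. Then $\bigcup_{F\in\cE}\CC_F$ is $\boldsymbol{\Sigma}^1_1$-hard. If $\cE$ is countable, the union is complete analytic.
\end{corollary}

\begin{proof}
Some $p\in(1,\infty)$ is exceptional for no member of $\cE$. The preimage of the union under $\Phi_p$ is then $\IF$. For the last assertion, a countable union of analytic sets is analytic.
\end{proof}

The bound is optimal. The set of all infinite-dimensional members of $\SB$ has size $2^{\aleph_0}$, and the corresponding union is this same set, which is Borel.

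\begin{corollary}\label{cor:rice}
Let $\cP\subsetneq\SB$ be an analytic set containing all finite-dimensional members of $\SB$. Suppose that $X\cemb Y\in\cP$ implies $X\in\cP$ for all $X\in\SB$. Then there are spaces $Y_p\in\SB\setminus\cP$, for $1<p<\infty$, such that
\[
p\ne q,\quad X\cemb Y_p\quad\text{and}\quad X\cemb Y_q\qquad\Longrightarrow\qquad X\in\cP
\]
for all $X\in\SB$. In particular, $\cP$ cannot be defined by forbidding fewer than $2^{\aleph_0}$ complemented subspaces.
\end{corollary}

\begin{proof}
Apply Theorem \ref{thm:main} to $\cE=\SB\setminus\cP$. For each $p$, the set $\Phi_p^{-1}(\cP)$ is analytic, and it is contained in $\WF$ by (i). Since $\WF$ is not analytic, there is $T_p\in\WF$ with $Y_p=\Phi_p(T_p)\notin\cP$. The displayed implication is (ii).

For the last assertion, a forbidden space lies outside $\cP$, so it is complemented in at most one $Y_p$. On the other hand, every $Y_p$ must contain a forbidden space complementably.
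\end{proof}

This applies, for example, to the spaces with the BAP, which form a Borel set \cite{Gha}. By Proposition \ref{prop:analytic} it also applies to the spaces that embed complementably into a fixed infinite-dimensional $Y$, whenever these are not all of $\SB$.

We prove Theorem \ref{thm:main} in three steps. The first two use standard gliding hump arguments.

\subsection*{Step 1: compact operators on $\ell_p$}

For $1<p<\infty$, say that $Y$ has \emph{property $(K_p)$} if every operator from $\ell_p$ to $Y$ is compact. This property is invariant under isomorphism, passes to subspaces and holds for finite-dimensional spaces. We need the following form of Pitt's theorem.

\begin{lemma}\label{lem:pitt}
Let $1\le q<p<\infty$. Every countable $\ell_q$-sum of spaces with $(K_p)$ has $(K_p)$. Consequently, every member of $\cW^{(q)}$ has $(K_p)$.
\end{lemma}

\begin{proof}
Suppose that each $Y_i$ has $(K_p)$ and that $R\colon\ell_p\to(\bigoplus_iY_i)_{\ell_q}$ is not compact. Then $R$ is not a norm limit of finite-rank operators, so its norms on the tail subspaces of $\ell_p$ are bounded away from zero. Hence there are $\delta>0$ and disjointly supported unit vectors $u_1,u_2,\ldots\in\ell_p$ with $\|Ru_k\|\ge\delta$.

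The sequence $(u_k)$ is weakly null, and each coordinate of $R$ is compact. So each coordinate of $Ru_k$ tends to zero in norm. After passing to a subsequence, we find vectors $v_k$, supported on pairwise disjoint sets of indices $i$, with $\|Ru_k-v_k\|\le2^{-k-1}\delta$. In particular $\|v_k\|\ge\delta/2$. Therefore
\[
\|R\|\,n^{1/p}\ \ge\ \Big\|\sum_{k=1}^nRu_k\Big\|\ \ge\ \frac{\delta}{2}\,n^{1/q}-\frac{\delta}{2}
\]
for every $n$. This is impossible, as $q<p$.

Taking $q=1$ shows that all members of $\cW=\cW_0^{(1)}$ have $(K_p)$. Applying the first assertion once more gives the same for $\cW^{(q)}$.
\end{proof}

\subsection*{Step 2: removing the $\ell_p$-sums}

\begin{lemma}\label{lem:remove}
Let $\cV$ be admissible, let $1<p<\infty$, and let $F$ have $(K_p)$. If $F\cemb Z$ for some $Z\in\cV^{(p)}$, then $F\cemb V$ for some $V\in\cV$.
\end{lemma}

\begin{proof}
Call a space $Z$ \emph{good} if every operator $Z\to F$ is a norm limit of operators that factor through members of $\cV$. Members of $\cV$ are good, and goodness is invariant under isomorphism. We show that it is preserved by countable $\ell_p$-sums.

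Let $Z=(\bigoplus_iZ_i)_{\ell_p}$ with every $Z_i$ good, and let $R\colon Z\to F$ be an operator. Write $Q_n$ for the projection onto the first $n$ summands. We claim that $\|R-RQ_n\|\to0$. Otherwise there are $\delta>0$ and unit vectors $z_k\in Z$, supported on pairwise disjoint finite sets of indices, with $\|Rz_k\|\ge\delta$. The sequence $(z_k)$ is isometrically equivalent to the unit vector basis $(e_k)$ of $\ell_p$. So $e_k\mapsto Rz_k$ defines an operator from $\ell_p$ to $F$. It is not compact, because $(e_k)$ is weakly null. This contradicts $(K_p)$ and proves the claim.

Each $RQ_n$ is a sum of $n$ operators, each defined on one good summand. Approximating them separately, we approximate $RQ_n$ by operators that factor through direct sums of $n$ members of $\cV$. These direct sums belong to $\cV$, so $Z$ is good. It follows that every member of $\cV^{(p)}$ is good.

Now let $Z\in\cV^{(p)}$, and let $J\colon F\to Z$ and $R\colon Z\to F$ satisfy $RJ=\id_F$. Choose $V\in\cV$ and operators $S\colon Z\to V$ and $S'\colon V\to F$ with $\|R-S'S\|\,\|J\|<1$. Then $\|\id_F-S'SJ\|<1$, so $S'SJ$ is invertible. The operator $SJ\colon F\to V$ has the left inverse $(S'SJ)^{-1}S'$, and hence $F\cemb V$.
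\end{proof}

\subsection*{Step 3: a sum of least rank}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We distinguish two cases.

\emph{Case 1: no member of $\cE$ embeds complementably into a member of $\cW$.} Take any $E\in\cE$. For every $p$, let $\Phi_p$ be the map $A$ of Proposition \ref{prop:flows}. Then (i) holds. In (ii) there is no exceptional value at all, since $A(T)\in\cW$ for $T\in\WF$.

\emph{Case 2: some member of $\cE$ embeds complementably into a member of $\cW$.} Let $\alpha$ be the least ordinal such that some $E\in\cE$ embeds complementably into a member of $\cW_\alpha$, and fix such an $E$. As $E$ is infinite-dimensional, $\alpha>0$. The class $\cV=\cW_{<\alpha}$ is admissible, and
\[
E\cemb\Big(\bigoplus_nW_n\Big)_{\ell_1}\qquad\text{for some }W_0,W_1,\ldots\in\cV.
\]
By the choice of $\alpha$, no member of $\cE$ embeds complementably into a member of $\cV$.

Let $\Phi_p$ be the map $B_p$ given by Proposition \ref{prop:baire} for these data. Then (i) holds. To prove (ii), suppose that $F\in\cE$ satisfies
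\[
F\cemb\Phi_q(S)\quad\text{and}\quad F\cemb\Phi_p(T),\qquad\text{where }q<p\text{ and }S,T\in\WF.
\]
We have $\Phi_q(S)\in\cV^{(q)}\subseteq\cW^{(q)}$. By Lemma \ref{lem:pitt} this space has $(K_p)$, and hence so does $F$. Since $\Phi_p(T)\in\cV^{(p)}$, Lemma \ref{lem:remove} gives $F\cemb V$ for some $V\in\cV$. This contradicts the choice of $\alpha$.
\end{proof}

\begin{remark}\label{rem:unbounded}
The ordinal in Case 2 has no countable bound, even when $\cE$ is a singleton. Isomorphism is an analytic relation on $\SB$ \cite{Bos}. Forming $\ell_1$-sums is a Borel operation, once an isometric embedding of $\ell_1(C[0,1])$ into $C[0,1]$ is fixed. By induction, each $\cW_\alpha\cap\SB$ is analytic. By Proposition \ref{prop:analytic}, so is the set $\cP_\alpha$ of spaces that embed complementably into a member of $\cW_\alpha$.

Let $A$ be the map of Proposition \ref{prop:flows} for $E=\ell_2$. All members of $\cP_\alpha$ have $(K_2)$ and $\ell_2$ does not, so $A^{-1}(\cP_\alpha)\subseteq\WF$. The inclusion is proper because $\WF$ is not analytic. Thus some member of $\cW$ lies outside $\cP_\alpha$.
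\end{remark}

\section{Projections of norm one}\label{sec:contractive}

If $\dim E\le1$, the Hahn--Banach theorem shows that $\CC_E^1$ is Borel. These are the only exceptions.

\begin{theorem}\label{thm:contractive}
For every separable Banach space $E$ with $\dim E\ge2$, the set $\CC_E^1$ is complete analytic.
\end{theorem}

Here the two cases are decided by strict convexity. When $E$ is strictly convex, we use a reduction due to Smith. Write $\cF(M)$ for the Lipschitz-free space over a metric space $(M,d)$, and $\delta\colon M\to\cF(M)$ for the canonical embedding. We need the following known results.

\begin{enumerate}
\item[(F1)] (Smith \cite[\S2, Proposition 3.1 and Lemma 3.9]{Smi}.) Let $M$ be a complete separable metric space. There are complete separable metric spaces $M_T$, for $T\in\Tr$, and a Borel map $\Psi\colon\Tr\to\SB$ with $\Psi(T)$ isometric to $\cF(M_T)$, with two further properties. If $T\in\WF$, then $M_T$ is discrete. If $T\in\IF$, then $M$ is isometric to a $1$-Lipschitz retract of $M_T$.
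\item[(F2)] (Godefroy and Kalton \cite[Theorem 3.1]{GK}.) Every separable Banach space $E$ is isometric to a $1$-complemented subspace of $\cF(E)$.
\item[(F3)] (Aliaga, Gartland, Petitjean and Proch\'azka \cite{AGPP}.) If $M$ is complete and purely $1$-unrectifiable, in particular if it is complete and countable, then $\cF(M)$ has the Radon--Nikod\'ym property.
\item[(F4)] (Aliaga, Perneck\'a and Smith \cite{APS}.) If $M$ is complete, every extreme point of the unit ball of $\cF(M)$ has the form $(\delta(x)-\delta(y))/d(x,y)$ with $x\ne y$ in $M$.
\end{enumerate}

We also use Lindenstrauss's theorem that, in a space with the Radon--Nikod\'ym property, every nonempty closed bounded convex set has an extreme point \cite[Chapter VII]{DU}.

\begin{lemma}\label{lem:extreme}
Let $M$ be a countable complete metric space, and let $E$ be strictly convex with $\dim E\ge2$. Then $E$ is not isometric to a $1$-complemented subspace of $\cF(M)$.
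\end{lemma}

\begin{proof}
Suppose that $J\colon E\to\cF(M)$ and $R\colon\cF(M)\to E$ are contractions with $RJ=\id_E$. Let $B$ be the closed unit ball of $\cF(M)$. For each unit vector $x\in E$, put
\[
K_x=\{y\in B:Ry=x\}.
\]
This set is closed, bounded and convex, and it contains $Jx$. By (F3) it has an extreme point $y_x$.

If $y_x$ is the midpoint of $y,y'\in B$, then $x$ is the midpoint of $Ry$ and $Ry'$, which lie in the unit ball of $E$. Strict convexity gives $y,y'\in K_x$, and hence $y=y'$. So $y_x$ is an extreme point of $B$.

The map $x\mapsto y_x$ is injective, and the unit sphere of $E$ is uncountable. But $B$ has only countably many extreme points by (F4), a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:contractive}]
The set $\CC_E^1$ is analytic by Proposition \ref{prop:analytic}, so it suffices to reduce $\IF$ to it.

Suppose first that $E$ is not strictly convex. Then no strictly convex space contains an isometric copy of $E$. The map $A$ of Proposition \ref{prop:flows} therefore satisfies $A^{-1}(\CC_E^1)=\IF$.

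Suppose now that $E$ is strictly convex, and apply (F1) with $M=E$. Let $T\in\IF$. Linearizing the retraction shows that $\cF(E)$ is isometric to a $1$-complemented subspace of $\cF(M_T)$, so $\Psi(T)\in\CC_E^1$ by (F2). If instead $T\in\WF$, then $M_T$ is separable and discrete, hence countable, and Lemma \ref{lem:extreme} gives $\Psi(T)\notin\CC_E^1$. Thus $\Psi^{-1}(\CC_E^1)=\IF$.
\end{proof}

\section{Conclusions and open problems}

The set $\CC_E$ is Borel exactly when $E$ is finite-dimensional, and $\CC_E^1$ is Borel exactly when $\dim E\le1$. In every other case these sets are complete analytic. Two refinements remain open.

Corollary \ref{cor:single} and Theorem \ref{thm:contractive} use different reductions. A single reduction serves for both when $E$ is complemented in no member of $\cW$. For the remaining spaces, Proposition \ref{prop:baire} does not give a projection of norm one onto the copy of $E$.

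\begin{question}
Is there, for every infinite-dimensional $E$, a Borel map $\Tr\to\SB$ that sends $\IF$ into $\CC_E^1$ and $\WF$ into the complement of $\CC_E$?
\end{question}

Our reduction depends on $E$ through a case distinction and an ordinal, and by Remark \ref{rem:unbounded} that ordinal is unbounded. We do not know whether this lack of uniformity is necessary.

\begin{question}
Is there a Borel map $\Phi\colon\SB\times\Tr\to\SB$ such that, for all infinite-dimensional $E$ and all $T$, we have $E\cemb\Phi(E,T)$ if and only if $T\in\IF$?
\end{question}

\end{document}
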